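\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,enumerate,hyperref}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\K}{\Bbbk}
\newcommand{\bS}{\mathbb S}\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}\newcommand{\cW}{\mathcal W}
\newcommand{\om}{\omega}\newcommand{\ep}{\epsilon}\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}\newcommand{\la}{\lambda}\newcommand{\di}{\partial}
\newcommand{\one}{\mathbf 1}\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\Supp}{Supp}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Lemma]{Example}
\newtheorem{Remark}[Lemma]{Remark}

\title[Sharp thresholds for semi-weighted homogeneous ICIS]{Sharp thresholds for
trivializing families of semi-weighted homogeneous ICIS}
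\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X_o=V(f)\subset(\K^N,o)$ be any weighted-homogeneous ICIS, real or complex,
and perturb $f$ by terms whose weight is higher by $\de$. We read two integers
$\ka\le\la$ off the conormal space of $X_o$. The family has a contact
trivialization that is analytic (resp.\ Nash) in weighted-polar coordinates,
tangent to the identity for $\de>\ka$, bi-Lipschitz for $\de\ge\la$, and $C^1$ for
$\de>\la$. Kerner and Mendes treated the case $\ka=0$.

Over $\C$ we prove converses. The bound $\de>\ka$ is exact for every germ. The
Lipschitz bounds of Kerner--Mendes and of Fernandes--Ruas are optimal for every
system of weights. For a single family we give necessary and sufficient
conditions for differentiable and for $C^1$ trivializations tangent to the
identity. These converses allow non-subanalytic homeomorphisms.
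\end{abstract}
\maketitle

\section{Introduction}

The field $\K$ is $\R$ or $\C$, and the coordinates of $\K^N$ carry positive
integer weights $\om_1\le\dots\le\om_N$. Suppose weighted-homogeneous polynomials
$f=(f_1,\dots,f_c)$, of degrees $p_1,\dots,p_c$, define an isolated complete
intersection singularity (ICIS) $X_o\subset(\K^N,o)$. We study the families
\[
X_\ep:=V(F_\ep),\qquad F_\ep:=f+\ep\cdot g,\qquad
\de:=\ord g:=\min_i(\ord_\om g_i-p_i)\ge1,
\]
where $g\in\K\{x\}^c$. Such a family is topologically trivial. The question is
how regular the trivialization can be.

\subsection{} The known answers are sufficient conditions.
\begin{itemize}
\item Integration of vector fields gives bi-Lipschitz triviality for
$\de\ge\om_N-\om_1$ and $C^1$-triviality for $\de>\om_N-\om_1$, \cite{RS,FR,CSS}.
\item Trivializations that become analytic after a modification were built in
\cite{Kuo,FP}. For Nash versions, for zero sets, see \cite{Koike,FKS}.
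\item Kerner and Mendes \cite[Theorem 3.1]{KM} obtain both kinds of regularity
for one map. Their trivialization is analytic (resp.\ Nash) in weighted-polar
coordinates and has derivative $\Id$ at $o$. It is bi-Lipschitz for
$\de\ge\om_N-\om_2$ and $C^1$ for $\de>\om_N-\om_2$. They assume that an
obstruction locus $\Sigma\subset X_o$, recalled in \S\ref{Sec.numbers}, is just
the origin.
\end{itemize}

\subsection{} We drop the assumption on $\Sigma$. In its place we use two
integers $0\le\ka\le\la\le\om_N-\om_1$, defined in \eqref{Eq.numbers}. One has
$\Sigma=\{o\}$ exactly when $\ka=0$. The bound $\la\le\om_N-\om_2$ holds already
when $X_o\setminus o$ is transversal to the single hyperplane $V(x_1)$.

\smallskip\noindent{\bf Theorem \ref{Thm.triv}} (roughly): {\em For every
weighted-homogeneous ICIS the family $F_\ep$ has a contact trivialization that is
analytic (resp.\ Nash) in weighted-polar coordinates. It is tangent to the
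identity if $\de>\ka$, bi-Lipschitz if $\de\ge\la$, and $C^1$ if $\de>\la$.}

\subsection{} Most of the paper is about the converse. Here $\K=\C$.

\smallskip\noindent{\bf Theorem \ref{Thm.kappa}} (roughly): {\em For each $X_o$
the condition $\de>\ka$ is exact, even among arbitrary homeomorphisms tangent to
the identity. In particular, the differentiability statement of \cite{KM} holds
for all $g$ if and only if $\Sigma=\{o\}$.}

\smallskip\noindent{\bf Theorem \ref{Thm.criterion}} (roughly): {\em A given
family has a $C^1$-trivialization tangent to the identity if and only if it passes
a first-order test on configurations of $2^{2\dim X_o+1}$ points. For
differentiability at $o$ one point is enough.}

\smallskip\noindent{\bf Theorem \ref{Thm.sharp}} (roughly): {\em For every system
of weights and every $1\le\de<\om_N-\om_2$ there is a family with $\Sigma=\{o\}$
whose fibre $X_1$ is not bi-Lipschitz homeomorphic to $X_o$. For right equivalence
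the same holds with $\om_N-\om_1$.}

\smallskip\noindent{\bf Theorem \ref{Thm.rigid}} (roughly): {\em Let
$\Sigma=\{o\}$ and $\dim X_o\ge2$. A perturbation can be removed by a bi-Lipschitz
map that is an analytic isomorphism in weighted-polar coordinates if and only if
its terms of order $<\om_N-\om_2$ can be removed holomorphically.}

\begin{Remark}
\begin{enumerate}[\bf i.]
\item The construction in \S\ref{Sec.foliation} adapts the rescaled-gradient
Ansatz of \cite{KM}. The converses use different tools: specialization of conormal
varieties, rescaling at moving centres, and a depth computation.
\item Two points in the statement of \cite[Theorem 3.1]{KM} need an adjustment,
see Remark \ref{Rem.adjust}.
\item Over $\R$ we prove only a restricted converse, Remark \ref{Rem.kappa}.ii.
For arbitrary bi-Lipschitz maps we prove optimality in terms of the weights. We do
not compute that threshold for each individual germ.
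\end{enumerate}
\end{Remark}

\subsection{Notations and conventions}\label{Sec.not}
\begin{enumerate}[\bf i.]
\item We assume $\gcd(\om_1,\dots,\om_N)=1$ and $n:=N-c\ge1$. ``ICIS'' means that
the Jacobian matrix $df$ has rank $c$ at all the $\K$-points of $X_o\setminus o$.
The parameter runs over $Disc=\{|\ep|\le1\}\subset\K$. All perturbations have
order $\ge1$. Subsets of $\K^N$ carry the outer metric. The conjugate transpose of
$A$ is $A^*$. We write $t^\om$, $t^p$ for the diagonal matrices with entries
$t^{\om_i}$, $t^{p_i}$.

\item Each $x\ne o$ is uniquely $t^\om s$, with $t>0$ and $s$ on the unit sphere
$\bS$. The functions $t(x),s(x)$ are Nash. Let $\cA$ be the ring of functions that
are real-analytic in $(s,t)$ near $\bS\times\{0\}\subset\bS\times\R$. The term
$t^d\phi_d(s)$ in the expansion of $\phi\in\cA$ is its \emph{component of degree
$d$}.

\item A \emph{polar isomorphism} is a homeomorphism of $(\K^N,o)$ induced by a
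real-analytic automorphism of the germ $(\bS\times\R_{\ge0},\bS\times\{0\})$. If
$y(s,t)\in\K^N$ is analytic and $y(s,0)=s$, then $t^\om s\mapsto t^\om y(s,t)$ is
a polar isomorphism. Indeed, its lift $(s,t)\mapsto(s(y),t\cdot t(y))$ fixes the
compact set $\bS\times\{0\}$ pointwise and has invertible derivative there. The
same holds with parameters, and in the Nash category.
\end{enumerate}

\section{Deforming the foliation across the obstruction locus}\label{Sec.foliation}

Without an assumption on $X_o$ the bound $\om_N-\om_2$ is false.

\begin{Example}\label{Ex.curve}
Take $\K=\C$, the weights $(1,3,5)$, and
\[
f=\big(x_1(x_2^2-x_1^6),\ x_3^3-x_2^5\big),\qquad g=(x_3^2,0).
\]
Thus $\de=3=\om_N-\om_1-1>\om_N-\om_2$. The curve $X_\ep$ has six smooth branches
and the branch $(-\ep u^4+\cdots,u^3,u^5)$. The generic plane projection of the
latter has Puiseux exponent $5/3$ for $\ep=0$ and $4/3$ for $\ep\neq0$. This
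exponent is a bi-Lipschitz invariant, \cite{NP}. Hence $X_\ep$ is not bi-Lipschitz
homeomorphic to $X_o$ for $\ep\ne0$.
\end{Example}

Here $dx_1$ is conormal to a branch, so the branch is forced to move in the
direction of lowest weight. We measure this effect.

\subsection{The numbers $\ka$ and $\la$}\label{Sec.numbers}
A \emph{conormal pair} $(s,\xi)$ consists of a point $s\in X_o\cap\bS$ and a
non-zero covector $\xi=\sum\xi_idx_i$ that vanishes on $T_sX_o$. Put
$\om(s):=\min\{\om_j\mid s_j\ne0\}$ and $\om(\xi):=\max\{\om_i\mid\xi_i\ne0\}$.
Define $\ka,\la$ as the smallest non-negative integers such that
\begin{equation}\label{Eq.numbers}
\om(s)-\om(\xi)\le\ka,\qquad \om_N-\om(\xi)\le\la
\qquad\text{for all conormal pairs }(s,\xi).
\end{equation}
Clearly $\ka\le\la\le\om_N-\om_1$. In Example \ref{Ex.curve} one has $\ka=2$ and
$\la=4$.

For an ICIS the locus $\Sigma$ of \cite{KM} consists of $o$ and of the points where
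$X_o$ meets non-transversally one of the planes $V(x_1,\dots,x_r)$ with
$\om_r<\om_{r+1}$.

\begin{Lemma}\label{Lem.numbers}
\begin{enumerate}[\bf 1.]
\item $\ka=0$ if and only if $\Sigma=\{o\}$.
\item If $\Sigma=\{o\}$, or if $X_o\setminus o$ is transversal to $V(x_1)$, then
$\la\le\om_N-\om_2$.
\end{enumerate}
\end{Lemma}
\begin{proof}
1. The intersection with such a plane is non-transversal at $s$ exactly when some
conormal pair satisfies $\om(\xi)\le\om_r<\om(s)$.

2. If $\om(\xi)<\om_2$, then $\om_1<\om_2$ and $\xi=\xi_1dx_1$. The Euler vector
$(\om_is_i)_i$ is tangent to $X_o$, so $s_1=0$. Thus $X_o$ is tangent to $V(x_1)$
at $s$, and $s\in\Sigma$.
\end{proof}

\subsection{The deformed arcs}
Let $R(s)$ be the diagonal $N\times N$ matrix with entries
\begin{equation}\label{Eq.R}
\rho_i(s):=\sum_{j:\ \om_j\le\om_i+\ka}|s_j|^2\quad\text{if }\om_i\ge\om_N-\la,
\qquad\qquad \rho_i:=0\quad\text{otherwise}.
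\end{equation}

\begin{Lemma}\label{Lem.arcs}
There is a $\K^c$-valued function $z(s,t,\ep)$, real-analytic near
$\bS\times\{0\}\times Disc$ and divisible by $\ep t^\de$, such that
$y:=s+R(s)\,df(s)^*z$ satisfies
\begin{equation}\label{Eq.arcs}
t^{-p}F_\ep(t^\om y)=\big(\one-z\cdot f(s)^*\big)\cdot f(s).
\end{equation}
If $g$ is Nash, so is $z$.
\end{Lemma}
Thus the arcs $t\mapsto t^\om y(s,t,\ep)$ foliate the whole of $(\K^N,o)$, by
\S\ref{Sec.not}.iii, and such an arc lies in $X_\ep$ exactly when $s\in X_o$.

\begin{proof}
{\bf Step 1.} The Hermitian matrix $H(s):=df\cdot R\cdot df^*+|f|^2\one$ is
positive definite on $\bS$. Indeed, take a row $a\ne0$ and put $\xi=a\cdot df(s)$.
Then
\[
aHa^*=\sum\rho_i|\xi_i|^2+|f(s)|^2|a|^2.
\]
If $f(s)=0$, then $(s,\xi)$ is a conormal pair. Choose $i$ with $\xi_i\ne0$ and
$\om_i=\om(\xi)$. By \eqref{Eq.numbers}, $\om_i\ge\om_N-\la$ and
$\om(s)\le\om_i+\ka$. Hence $\rho_i(s)>0$.

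{\bf Step 2.} Write $t^{-p}F_\ep(t^\om y)=f(y)+\ep t^\de\tilde g(y,t)$. The map
$\tilde g$ is analytic (resp.\ Nash) for $|y|<2$ and small $|t|$. With a new
variable $u\in\K$ consider the equation
\[
f(y)-f(s)+|f(s)|^2z+u\cdot\tilde g(y,t)=0,\qquad y=s+R\,df^*z.
\]
It holds at $(z,u)=(0,0)$, where its $z$-derivative is $H(s)$. By the implicit
function theorem and the compactness of $\bS$, it has a unique small solution
$z(s,t,u)$ for small $t,u$. This solution is real-analytic (resp.\ Nash), is
$\K$-analytic in $u$, and vanishes at $u=0$. Substitute $u=\ep t^\de$.
\end{proof}

\section{Contact-trivialization for an arbitrary weighted-homogeneous ICIS}

\begin{Theorem}\label{Thm.triv}
Let $X_o$ be any weighted-homogeneous ICIS over $\R$ or $\C$. There are polar
isomorphisms $\Psi_\ep$ and invertible matrices $U_\ep(x)$, $x\neq o$, such that
\[
F_\ep\circ\Psi_\ep=U_\ep\cdot f\quad(\ep\in Disc),\qquad\Psi_0=\Id,\quad U_0=\one.
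\]
They have the following properties.
\begin{enumerate}[\bf 1.]
\item $\Psi$, $\Psi^{-1}$ and $\tilde U:=t^{-p}Ut^p$ are real-analytic in
$(s,t,\ep)\in\bS\times[0,t_o)\times Disc$, and $\tilde U-\one$ is divisible by
$t^\de$. In particular $\Psi,U$ are real-analytic off the origin. If $g$ is Nash,
all these maps are Nash.
\item If $\de>\ka$, then $\Psi_\ep(x)=x+o(|x|)$, uniformly in $\ep$.
\item Put $\alpha:=1+\frac{\de-\la}{\om_N}$. If $\alpha\le1$, then
$\Psi_\ep^{\pm1}$ are $\alpha$-H\"older. If $1\le k<\alpha$, they are $C^k$. Thus
$\Psi_\ep$ is bi-Lipschitz for $\de\ge\la$, and is a $C^1$-diffeomorphism for
$\de>\la$.
\item $\tilde U_\ep^{\pm1}$ are Lipschitz for $\de\ge\om_N$ and $C^1$ for
$\de>\om_N$. The same holds for $U_\ep^{\pm1}$, with $\de-\max|p_i-p_j|$ in place
of $\de$.
\item If $c=1$, one can have $U_\ep=1$. Then 1 and 2 remain true, and 3 holds with
$\om_N-\om_1$ in place of $\la$.
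\end{enumerate}
\end{Theorem}
\begin{proof}
{\bf Step 1.} We claim, for $\phi\in t^d\cA$ with $d\ge1$:
\begin{equation}\label{Eq.reg}
\phi\text{ is }C^k\text{ if }d>k\om_N,\qquad
\phi\text{ is H\"older of exponent }d/\om_N\text{ if }d\le\om_N.
\end{equation}
The functions $t(x),s(x)$ are weighted-homogeneous of degrees $1,0$. So a real
partial derivative along $x_j$ maps $t^d\cA$ to $t^{d-\om_j}\cA$. If $d>k\om_N$,
all the derivatives of order $\le k$ tend to $0$ at $o$. This gives the first
claim.

For the second, let $t=t(x)\ge t(x')$ and $h=|x-x'|$. If $h\ge t^{\om_N}/2$, then
$|\phi(x)-\phi(x')|=O(t^d)=O(h^{d/\om_N})$. Otherwise the segment $[x,x']$ consists
of points $t^\om y$ with $|y-s(x)|<1/2$. There $|d\phi|=O(t^{d-\om_N})$, and
$|\phi(x)-\phi(x')|=O(t^{d-\om_N}h)=O(h^{d/\om_N})$.

{\bf Step 2.} With $y,z$ of Lemma \ref{Lem.arcs}, put
$\Psi_\ep(t^\om s):=t^\om y$ and $\tilde U:=\one-zf(s)^*$. Then \eqref{Eq.arcs}
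reads $F_\ep\circ\Psi_\ep=U_\ep f$. Statement 1 follows from \S\ref{Sec.not}.iii.

\emph{Statement 2.} As $|s_j|^2\le|s_j|=t^{-\om_j}|x_j|$, formula \eqref{Eq.R}
gives
\[
|\Psi_{\ep,i}(x)-x_i|\le Ct^{\om_i+\de}\sum_{\om_j\le\om_i+\ka}t^{-\om_j}|x_j|
\le C't^{\de-\ka}|x|.
\]

\emph{Statement 3.} The coordinates of weight $<\om_N-\la$ are not moved. So the
entries of $\Psi_\ep-\Id$ lie in $t^{\om_N-\la+\de}\cA$. This ideal is preserved by
polar isomorphisms, so it also contains the entries of
$\Psi_\ep^{-1}-\Id=-(\Psi_\ep-\Id)\circ\Psi_\ep^{-1}$. Apply \eqref{Eq.reg}.

\emph{Statement 4.} The entries of $\tilde U^{\pm1}-\one$ lie in $t^\de\cA$, and
the $(i,j)$ entry of $U^{\pm1}-\one$ lies in $t^{\de+p_i-p_j}\cA$. Apply
\eqref{Eq.reg}.

\emph{Statement 5.} Repeat Step 2 of Lemma \ref{Lem.arcs} for the equation
\[
f(y)-f(s)+u\tilde g(y,t)=0,\qquad
y=s+R\,df^*z+\tfrac1{p_1}\overline{f(s)}\,z\cdot(\om_is_i)_i.
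\]
By Euler's identity the $z$-derivative is again $H(s)$. The new term contributes
$O(t^\de|x|)$ to $\Psi_\ep(x)-x$, and its entries lie in $t^{\om_1+\de}\cA$.
\end{proof}

\begin{Example} (Comparison with earlier results.)
\begin{enumerate}[\bf i.]
\item If $\Sigma=\{o\}$, Lemma \ref{Lem.numbers} gives back the bounds of
\cite{KM}. For the Lipschitz and $C^1$ bounds, transversality to $V(x_1)$ alone
suffices.
\item For any ICIS we get at least the bounds of \cite{RS,FR,CSS} for $\Psi_\ep$,
now by a subanalytic map. It is semialgebraic when $g$ is a polynomial.
\item Take the Brian\c con--Speder polynomial $x_1^{15}+x_1x_2^7+x_3^5$, with
weights $(1,2,3)$. Here $\Sigma$ is the $x_2$-axis, with conormal $dx_1$, so
\cite[Theorem 3.1]{KM} does not apply. We get $\ka=1$ and $\la=2$.
\end{enumerate}
\end{Example}

\begin{Remark}\label{Rem.adjust}
\begin{enumerate}[\bf i.]
\item In \cite{KM} analyticity at $t=0$ is stated for $U$, while the matrix
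constructed there is $\tilde U$. The two agree when all the $p_i$ are equal. In
general the conjugation is needed. Take all weights $1$,
$f=(x_1x_2,\ x_1^5+x_2^5+x_3^5)$ and $g=(x_3^3,0)$. Differentiate a contact
trivialization at $\ep=0$ and restrict its first row to the $x_3$-axis. This gives
$\di_\ep U_{12}=x_3^{-2}$, which is unbounded.
\item In \cite{KM} the bound $\om_N-\om_2$ is also kept for right equivalence.
Theorem \ref{Thm.sharp}.1 shows that the loss in statement 5 is unavoidable.
\end{enumerate}
\end{Remark}

\section{Trivializations tangent to the identity}

From now on $\K=\C$. Gau and Lipman \cite{GL} proved that homeomorphisms
differentiable at $o$ (with their inverses) preserve the multiplicity. We need a
finer invariant, the limits of conormal vectors. For the degeneration to the
tangent cone these limits give the aur\'eole of \cite{LT}.

\subsection{Limits of conormal vectors}
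Let $\Omega$ be open in a complex vector space. A \emph{degeneration} is a closed
analytic set $\cW\subset\Omega\times\{|\tau|<\tau_o\}$ whose part over $\tau\ne0$
is dense, is smooth of pure dimension $d+1$, and is submersive over the
$\tau$-line. Denote its fibres by $W_\tau$. Let $\Lambda(\cW)\subset T^*\Omega$ be
the set of limits of conormal vectors of $W_\tau$, as $0\neq\tau\to0$. We use two
classical facts.
\begin{itemize}
\item (Milnor--L\^e fibration, \cite{Le}.) Let $z\in\Omega$ and let $r<r'$ be small.
For all sufficiently small $\tau\ne0$ the inclusion
$W_\tau\cap B(z,r)\subset W_\tau\cap B(z,r')$ is a homotopy equivalence. The Euler
characteristic $\chi_\cW(z)$ of these sets depends only on $z$.
\item (Specialization of conormal varieties, \cite[\S4]{Sabbah}; see also
\cite{Ginsburg}.) The set $\Lambda(\cW)$ is the locally finite union of the
conormal varieties of some irreducible analytic sets $Z_j\subset\Omega$. Moreover,
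\[
\chi_\cW=\sum_j(-1)^{d-\dim Z_j}m_j\,\mathrm{Eu}_{Z_j},\qquad m_j>0,
\]
where $\mathrm{Eu}$ is the local Euler obstruction.
\end{itemize}
The function $\mathrm{Eu}_Z$ vanishes off $Z$ and equals $1$ at the smooth points
of $Z$. So these functions are linearly independent, and $\chi_\cW$ determines
$\Lambda(\cW)$.

\begin{Lemma}\label{Lem.inv}
Let $\cW,\cW'$ be degenerations and $B\subset\Omega$ an open ball. Suppose that
for small $\tau>0$ there are continuous maps $W_\tau\cap B\to W'_\tau$ and
$W'_\tau\cap B\to W_\tau$, inverse to each other wherever they can be composed.
Suppose both tend uniformly to the identity as $\tau\to0$. Then
$\Lambda(\cW)=\Lambda(\cW')$ over $B$.
\end{Lemma}
\begin{proof}
For $z\in B$ and $0<\tau\ll r\ll1$ we get maps
\[
W_\tau\cap B(z,r)\to W'_\tau\cap B(z,2r)\to W_\tau\cap B(z,3r)\to
W'_\tau\cap B(z,4r).
\]
The composition of two consecutive arrows is an inclusion, hence a homotopy
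equivalence. So the middle arrow is bijective on homology. Thus
$\chi_\cW=\chi_{\cW'}$ on $B$.
\end{proof}

\subsection{The threshold $\ka$ is exact}
\begin{Theorem}\label{Thm.kappa}
For a complex weighted-homogeneous ICIS and an integer $d\ge1$ the following are
equivalent.
\begin{enumerate}[\bf a.]
\item $d>\ka$.
\item For every $g$ with $\ord g\ge d$ there is a homeomorphism of germs
$h:X_o\to V(f+g)$ with $h(x)=x+o(|x|)$.
\end{enumerate}
In particular, such an $h$ exists for all the higher order perturbations if and
only if $\Sigma=\{o\}$.
\end{Theorem}
\begin{proof}
Theorem \ref{Thm.triv} gives a$\Rightarrow$b. Assume $\ka\ge d$. We construct a
perturbation violating b.

{\bf Step 1.} Let $X\subset\C^N$ be algebraic, pure-dimensional and smooth off $o$.
The sets $\tau^{-1}X$ define a degeneration in $\Omega=\C^N\setminus o$. Denote its
set of limits by $\Lambda(X)$. It is a finite union of conormal varieties of
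algebraic sets $Z_j$, and its formation commutes with linear automorphisms.

If $h:X\to X'$ is a homeomorphism of germs with $h(x)=x+o(|x|)$, then $h^{-1}$ has
the same form. Lemma \ref{Lem.inv}, applied to $\tau^{-1}h^{\pm1}(\tau z)$, gives
$\Lambda(X)=\Lambda(X')$.

{\bf Step 2.} Take a conormal pair with $\om(s)-\om(\xi)=\ka$. The covector
$\sum t^{-\om_i}\xi_idx_i$ is conormal to $X_o$ at $t^\om s$. Put
\begin{equation}\label{Eq.limit}
v:=\lim_{t\to0}t^{-\om(s)}\cdot t^\om s,\qquad
\eta:=\lim_{t\to0}\sum t^{\om(\xi)-\om_i}\xi_idx_i.
\end{equation}
Then $(v,\eta)\in\Lambda(X_o)$, and both $v,\eta$ are non-zero. Choose $i,j$ with
$\eta_iv_j\ne0$. Then $\om_j-\om_i=\ka>0$. Define the linear map $E$ by
$Ex:=x_je_i$, where $e_i$ is the $i$-th basis vector. Thus $E^2=0$ and
$\eta(Ev)\ne0$. Put $A=\Id+E$ and $g:=f\circ A-f$. Then $\ord g\ge\ka$ and
$V(f+g)=A^{-1}X_o$.

{\bf Step 3.} Suppose $h$ exists for this $g$. By Step 1, $A$ preserves
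$\Lambda(X_o)$ and permutes its finitely many components. Let $Z$ be one of the
corresponding algebraic sets, chosen so that its conormal variety contains
$(v,\eta)$. Then $A^l=\Id+lE$ preserves $Z$ for infinitely many integers $l$. As
$Z$ is algebraic, this holds for all $l\in\C$. So the vector field $Ez$ is tangent
to the smooth part of $Z$. By continuity $\eta(Ev)=0$, a contradiction.
\end{proof}

\begin{Remark}\label{Rem.kappa}
\begin{enumerate}[\bf i.]
\item At $\de=\ka$ there may be no ambient equivalence with \emph{any} invertible
derivative at $o$. Take the weights $(1,2,4)$,
$f=(x_1x_2-x_1^3,\ x_3^2-x_2^4)$ and $g=(x_3,0)$. Then $\de=\ka=1$. The tangent cone
of $X_\ep$ consists of two lines for $\ep=0$ and of three lines otherwise.
\item Over $\R$ the bound is exact for trivializations that are analytic in
$(s,t,\ep)$. Let $\ka>0$, take $s,E$ as in Step 2, and put $g=df\cdot Ex$. Suppose
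$\Psi_\ep'(o)=\Id$ for all $\ep$. Along the arc $x=t^\om s$ the map
$\Psi_\ep(x)-x$ is then divisible by $t^{\om(s)+1}$. So is
$\zeta:=\di_\ep\Psi|_{\ep=0}$. But $df\cdot(\zeta+Ex)=0$ on $X_o$, and the limit
\eqref{Eq.limit} gives the contradiction $\eta(Ev)=0$.
\end{enumerate}
\end{Remark}

\subsection{A criterion for a single family}
A particular perturbation may behave better than its order predicts. Let $D$
denote a closed disc centred at $\ep=0$. A \emph{trivialization over $D$} is a
homeomorphism $(x,\ep)\mapsto(\Psi_\ep(x),\ep)$ between neighbourhoods of
$o\times D$, with $\Psi_0=\Id$, $\Psi_\ep(o)=o$, that takes $X_o\times D$ onto the
total space of the family.

A \emph{velocity} at $x\in X_\ep\setminus o$ is a vector $v$ with
$dF_\ep(x)v+g(x)=0$. The only velocity at $o$ is $0$. Consider the condition:
\begin{itemize}
\item[$(L_m)$] For each $\theta>0$ there is $r>0$ with the following property. For
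$\ep\in D$, any points $x^0=o,\ x^1,\dots,x^m\in X_\ep\cap B(o,r)$ admit velocities
$v^a$ with $|v^a-v^b|\le\theta|x^a-x^b|$ for all $a,b$.
\end{itemize}
Conditions on pairs of points, of a similar nature, were used by Gaffney
\cite{Gaffney} in Lipschitz equisingularity.

\begin{Theorem}\label{Thm.criterion}
\begin{enumerate}[\bf 1.]
\item A trivialization with $\Psi_\ep(x)=x+o(|x|)$, uniformly in $\ep$, exists over
some disc if and only if $(L_1)$ holds over some disc.
\item A trivialization by $C^1$-diffeomorphisms with $\Psi'_\ep(x)\to\Id$ as
$x\to o$, uniformly in $\ep$, exists over some disc if and only if $(L_m)$ holds
over some disc for $m=2^{2n+1}$.
\end{enumerate}
\end{Theorem}

We use the finiteness principle of Brudnyi and Shvartsman \cite{BS} (see also
\cite{PR}). Assign to each point of a metric space an affine subspace of $\R^l$, of
dimension $\le k$. If every subset of at most $2^{k+1}$ points has a
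$\theta$-Lipschitz selection, then the whole space has a
$C(k,l)\theta$-Lipschitz selection.

\begin{proof}
Steps 1 and 2 prove necessity. Steps 3 and 4 prove sufficiency.

{\bf Step 1.} Suppose $\Psi$ exists over $D$, but $(L_m)$ fails over a smaller
closed disc $D'$, for some $\theta$. Take a sequence of violating configurations
that tend to $o$. Passing to a subsequence and decreasing $m$, we may assume that
the points $x^0,\dots,x^m$ are distinct. We may also assume that one tree $T$ on
$\{0,\dots,m\}$ is a minimal spanning tree for all the configurations.

The edge vectors $y_e\in\C^N$ of $T$ are linear coordinates on the space of
$(x^1,\dots,x^m)$. By minimality,
\begin{equation}\label{Eq.tree}
|y_e|\le|x^a-x^b|\quad\text{for each edge $e$ on the path from $a$ to $b$}.
\end{equation}
In these coordinates the tuples of velocities form an affine space. By
\eqref{Eq.tree}, each of its elements $w$ satisfies
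$\max_e|w_e|/|y_e|\ge\theta/m$. By the Hahn--Banach theorem some linear form
$\sum\eta_edy_e$ equals $-1$ on this space and satisfies
\begin{equation}\label{Eq.dual}
\sum_e|\eta_e|\,|y_e|\le m/\theta.
\end{equation}
Thus $\sum\eta_edy_e+d\ep$ is conormal to the manifold
$W:=\{(y,\ep)\mid x^1,\dots,x^m\in X_\ep\setminus o\}$.

Conormality and the conditions \eqref{Eq.tree}, \eqref{Eq.dual} are semianalytic
in the bounded variables $y$, $\ep$, $|y_e|$, $|y_e|\eta_e$. By curve selection they
hold along a real-analytic arc, for small $\tau>0$, with
\[
y_e(\tau)=\tau^{q_e}(u_e+O(\tau)),\quad u_e\ne0,\quad q_e\ge1,
\qquad\ep(\tau)\to\ep_o\in D'.
\]

{\bf Step 2.} Rescale each edge separately, by $y_e=\tau^{q_e}z_e$. For complex
$\tau\ne0$ this turns $W$ into a set $W_\tau$ in the space of $(z,\ep)$. By
\eqref{Eq.tree}, the terms of lowest order in $x^a=\sum\pm\tau^{q_e}u_e$ do not
cancel. So $x^a\ne o$ for $a\ge1$, for all $z$ near $u$ and all small $\tau\ne0$.
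Hence the $W_\tau$ define a degeneration $\cW$ near $(u,\ep_o)$. In the same way
the constant family $X_o\times D$ gives a degeneration $\cW'$.

For the ends $a,b$ of each edge we have, uniformly in $\ep$,
\[
\Psi_\ep^{\pm1}(x^a)-\Psi_\ep^{\pm1}(x^b)=x^a-x^b+o(|x^a-x^b|).
\]
(In part 1 there is only one edge, and it ends at $o$.) So applying
$\Psi_\ep^{\pm1}$ to all the points gives maps as in Lemma \ref{Lem.inv}. Thus
$\Lambda(\cW)=\Lambda(\cW')$ near $(u,\ep_o)$.

All the covectors of $\Lambda(\cW')$ have zero $d\ep$-component. On the other hand,
along our arc the covectors $\sum\tau^{q_e}\eta_edz_e+d\ep$ are conormal to
$W_\tau$, and they are bounded by \eqref{Eq.dual}. A limit of them lies in
$\Lambda(\cW)$ and has $d\ep$-component $1$. This is a contradiction.

{\bf Step 3.} Assume $(L_m)$. We construct a smooth field $V(x,\ep)$, for small
$x\ne o$, whose values on $X_\ep$ are velocities. It will satisfy $V=o(|x|)$
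and, in part 2, also $d_xV\to0$ as $x\to o$, uniformly in $\ep$.

Let $Q$ be the orthogonal projector onto the normal space of $X_\ep$ at $x$, and
let $w$ be the shortest velocity there. Both depend smoothly on $(x,\ep)$, and $v$
is a velocity exactly when $Qv=w$. In part 1 we have $w=o(|x|)$, and we extend $w$
by a partition of unity.

In part 2 fix $\theta$, any sufficiently small $r$ as in $(L_m)$, and $\ep_o\in D$.
The finiteness principle and Kirszbraun's theorem give a $K$-Lipschitz map
$v:\C^N\to\C^N$, with $K=C\theta$, whose values on $X_{\ep_o}\cap B(o,r)$ are
velocities. Differentiate $w=Qv$ along $X_{\ep_o}\setminus o$. We get
$\|dw-(dQ)v\|\le K$ almost everywhere, hence everywhere by continuity.

Approximate $v$ uniformly by smooth $K$-Lipschitz maps $v_k$, and put
$w_k:=w-Qv_k$. On compact subsets of $X_{\ep_o}\cap B(o,r)\setminus o$ we get
$w_k\to0$ and $\|dw_k\|\le2K+o(1)$.

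Now work in the shell $r/8\le|x|\le r/2$. Fix a tubular neighbourhood of
$X_{\ep_o}$ on which, for $\ep$ near $\ep_o$, the nearest point retraction
$\pi_\ep$ onto $X_\ep$ is smooth and $\|d\pi_\ep\|\le2$. Fix a cutoff function
$\beta$ supported in it and equal to $1$ near $X_{\ep_o}$. Put
\[
V:=v_k+\beta\cdot w_k\circ\pi_\ep.
\]
Take first $k$ large and then $\ep$ close to $\ep_o$. Then $QV=w$ on $X_\ep$,
$|V|\le Kr$ and $\|d_xV\|\le6K$.

Glue these fields by a partition of unity in $\ep$, and then by a dyadic partition
in $|x|$, with gradients $O(1/|x|)$. Convex combinations of velocities are
velocities. As $r\to0$ we can let $\theta\to0$. This gives the required $V$.

{\bf Step 4.} Put $V(o,\ep)=0$. Let $\Psi_\ep$ be the map from time $0$ to time $1$
of the equation $dx/d\sigma=\ep V(x,\sigma\ep)$. As $V=o(|x|)$, no other trajectory
reaches $o$, and $\Psi_\ep(x)=x+o(|x|)$. The velocity condition gives
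$\Psi_\ep(X_o)=X_\ep$. In part 2 the derivative $d_xV$ is continuous and vanishes
on $o\times D$. So $\Psi_\ep$ is a $C^1$-diffeomorphism, and $\Psi'_\ep(x)\to\Id$
uniformly.
\end{proof}

\section{The Lipschitz threshold}

\subsection{Arbitrary bi-Lipschitz maps}
Example \ref{Ex.curve} shows that the value $\la=\om_N-\om_1$ can be sharp. We now
treat $\Sigma=\{o\}$, for all weights. Let $p$ be a common multiple of the weights,
and put
\[
f=x_1^{a_1}+\dots+x_N^{a_N},\qquad a_i=p/\om_i.
\]
For a conormal pair, $\xi_i\ne0$ exactly when $s_i\ne0$. So $\ka=0$ and
$\la=\om_N-\om_2$.

We compare rescaled limits of the germs, as in \cite{Sampaio}, but at moving
centres. Small balls with moving centres are also used in \cite{FMS}, to
distinguish Brieskorn--Pham germs with different exponents.

\begin{Theorem}\label{Thm.sharp}
Fix any weights and an integer $\de\ge1$. Let $p$ be sufficiently large.
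\begin{enumerate}[\bf 1.]
\item If $\de<\om_N-\om_1$, there is a monomial $g$ of order $\de$ such that
$f+\ep g$ is not bi-Lipschitz right equivalent to $f$, for any $\ep\ne0$.
\item If $\de<\om_N-\om_2$, there is a monomial $g$ of order $\de$ such that the
germ $X_\ep$ is not bi-Lipschitz homeomorphic to $X_o$, for any $\ep\ne0$.
\item If $\de=\om_N-\om_2$, there is a polynomial $g$ of order $\de$ such that no
$C^1$-diffeomorphism with derivative $\Id$ at $o$ maps $X_1$ onto $X_o$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Put $a:=a_N$. We may assume $a\ge3$.

{\bf Step 1.} (The rescaled limits of $f$.) Take any sequences $y\in\C^N$ and
$r>0$. After normalizing and passing to a subsequence, the polynomials
$f(y+rY)-f(y)$ converge to a non-zero polynomial
\begin{equation}\label{Eq.P}
P=\sum P_i(Y_i),\qquad P_i(0)=0,\qquad P_i'=(u_iY_i+v_i)^{a_i-1}.
\end{equation}
By Hurwitz's theorem their zero sets converge to $V(P)$.

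If some $P_i$ has degree one, then $V(P)$ is a graph. Otherwise, after an affine
change of coordinates, it is given by $\sum_{i\in J}Y_i^{a_i}=const$. For $|J|\ge2$
this set is connected, being a weighted cone or a Brieskorn--Pham Milnor fibre. For
$J=\{i\}$ it has $1$ or $a_i\ge3$ components. So \emph{$V(P)$ never has exactly
two connected components}.

{\bf Step 2.} (The monomial.) Let $e=1$ in part 1 and $e=2$ in part 2. Put
$I=\{i\mid\om_i<\om_N\}$, so that $1,e\in I$. The weights have $\gcd$ one. So there
are integers $b\ge1$ and $\beta_i\ge0$, for $i\in I\setminus\{1\}$, independent of
$p$, with $b\om_N+\sum\beta_i\om_i\equiv\de\pmod{\om_1}$. Choose $\beta_1\ge0$ so
that
\[
g:=M\cdot x_N^b,\qquad M:=\prod_{i\in I}x_i^{\beta_i},
\]
has weighted degree $p+\de$. Define
\[
\nu_1:=\om_1,\qquad\nu_i:=\frac{p-\om_e}{a_i-1}\quad(i\ge2),\qquad
\mu:=\frac1{a-b}\sum_{i\in I}\beta_i\nu_i.
\]
Then $\nu_i\ge\om_i$, and $\nu_i\to\om_i$ as $p\to\infty$. Hence
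$(a-b)\mu\ge p+\de-b\om_N$, so $\mu>\om_N$. Moreover,
\[
(a-b)(\nu_N-\mu)=p-\om_e-(b-1)\nu_N-\sum_{i\in I}\beta_i\nu_i
\ \xrightarrow[p\to\infty]{}\ \om_N-\om_e-\de>0.
\]
So for large $p$ we have $\nu_i<\mu<\nu_N$ for all $i\in I$. Fix such a $p$, and
then $\theta>0$ with
\begin{equation}\label{Eq.theta}
\theta<p-\om_e-(a-1)\mu,\qquad\theta<\mu-\nu_i\quad(i\in I).
\end{equation}

{\bf Step 3.} (A limit with two components.) Fix $\ep\ne0$ and write $F=F_\ep$. For
$t>0$, and $u$ near some $u_o\neq0$, define a point $x$ by
\[
x_1=ut^{\om_1},\qquad x_i=t^{\nu_i}\ \ (i\in I\setminus\{1\}),\qquad
x_N^{a-b}=-\ep bM/a,
\]
the other coordinates being zero. The root $x_N$ is chosen holomorphic in $u$.
Then $|x_N|\asymp t^\mu$, $\di_NF(x)=0$, and
$\gamma:=\frac12\di_N^2F(x)=\frac12a(a-b)x_N^{a-2}$. Put $r=t^{\mu+\theta}$, so that
$|\gamma|r^2\asymp t^{a\mu+2\theta}$. We claim that, locally uniformly in $Y$,
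\begin{equation}\label{Eq.two}
\frac{F(x+rY)-F(x)}{\gamma r^2}\ \xrightarrow[t\to0]{}\ Y_N^2.
\end{equation}
The Taylor terms of order $\ge3$ in $Y_N$ alone are $O(t^{a\mu+3\theta})$. For
$i\in I$, at distance $O(r)$ from $x$, one has
\[
r\,|\di_iF|=O\big(t^{p-\om_e+\mu+\theta}+t^{a\mu-\nu_i+\mu+\theta}\big)
=o(t^{a\mu+2\theta}),
\]
by \eqref{Eq.theta}. Each remaining variable contributes
$O(r^a)=O(t^{a\mu+3\theta})$. This proves \eqref{Eq.two}. Therefore the level sets
$\{F=\ell\}$, with $\ell:=F(x)+\gamma r^2$, centred at $x$ and rescaled by $1/r$,
converge to $\{Y_N^2=1\}$.

In part 1 take $u=1$. In part 2 we can arrange $\ell=0$. Indeed, $t^{-p}\ell$ tends
uniformly to $u^{a_1}+k$, where $k=\#\{i\ge2\mid\om_i=\om_2\}\ge1$. Let $u_o$ be a
root of this polynomial. Hurwitz's theorem gives $u(t)\to u_o$ with $\ell=0$.

{\bf Step 4.} Suppose the equivalence $h$ of part 1 or 2 exists. It maps
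$\{F=\ell\}$ to $\{f=\ell\}$ near $o$, with bi-Lipschitz constant independent of $t$.
Choose $x'\in\{F=\ell\}$ with $|x'-x|\le2r$, and put $y=h(x')$. Consider the maps
$Y\mapsto(h(x+rY)-y)/r$ and their inverses. Extend them to uniformly Lipschitz maps
of $\C^N$ and apply the Arzel\`a--Ascoli theorem. In the limit we get a
homeomorphism from $\{Y_N^2=1\}$ onto some $V(P)$. This contradicts Step 1.

{\bf Step 5.} (Part 3.) Let $A$ be the substitution $x_2\mapsto x_2+x_N$, and put
$g=f\circ A-f$. Take $y=(ut^{\om_1},t^{\om_2},0,\dots,0)\in X_o$, where
$u^{a_1}=-1$, and define $r$ by $r^{a-1}=t^{p-\om_2}$. Then, for some constant
$c_1$,
\[
r^{-a}f(y+rY)\to G(Y):=c_1Y_1+a_2Y_2+\sum_{i\notin I}Y_i^a.
\]
So $V(G\circ A)$ is a rescaled limit of $X_1=A^{-1}X_o$, with centres tending to
$o$. A $C^1$-diffeomorphism with derivative $\Id$ at $o$ does not change such
limits. If it exists, then $V(G\circ A)=V(P)$, with $P$ as in \eqref{Eq.P}.

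As $G\circ A$ is irreducible, $P$ is proportional to a power of it. As $P$ has no
mixed monomials, this is the first power. Then $P_N'$ is proportional to
$a_2+aY_N^{a-1}$, which has $a-1\ge2$ distinct roots. This contradicts
\eqref{Eq.P}.
\end{proof}

\subsection{Polar isomorphisms}
For the class of maps constructed in \cite{KM} and in Theorem \ref{Thm.triv} we can
treat each germ and each perturbation. Related rigidity statements, for
weighted-homogeneous functions of two variables, are in \cite{FR2,CF}.

Call a holomorphic automorphism $\Phi$ of $(\C^N,o)$ \emph{unipotent} if
$\ord_\om(\Phi_i-x_i)>\om_i$ for all $i$. It is a bi-Lipschitz polar isomorphism.

\begin{Theorem}\label{Thm.rigid}
\begin{enumerate}[\bf 1.]
\item Let $c=1$, with any $\Sigma$. A bi-Lipschitz polar isomorphism $\Psi$ with
$(f+g)\circ\Psi=f$ exists if and only if $(f+g)\circ\Phi=f+g'$ for some unipotent
$\Phi$ and some $g'$ of order $\ge\om_N-\om_1$.
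\item Let $\Sigma=\{o\}$ and $n\ge2$. A bi-Lipschitz polar isomorphism $\Psi$ with
$\Psi(X_o)=V(f+g)$ exists if and only if $\Phi^{-1}(V(f+g))=V(f+g')$ for some
unipotent $\Phi$ and some $g'$ of order $\ge\om_N-\om_2$.
\end{enumerate}
\end{Theorem}
\begin{proof}
The ``if'' parts follow from Theorem \ref{Thm.triv}. For the converse put
$(e,Z)=(1,\C^N)$ in part 1 and $(e,Z)=(2,X_o)$ in part 2. Suppose $\Psi$ exists and
$k:=\ord g<\om_N-\om_e$. Let $g^{(k)}$ be the part of $g$ of order exactly $k$. We
raise $\ord g$ by a unipotent change of coordinates. Iterating this proves the
theorem. A vector field $\zeta$ is said to have degree $j$ if each $\zeta_i$ is
weighted-homogeneous of degree $\om_i+j$.

{\bf Step 1.} \emph{A function $\phi\in\cA$ is Lipschitz near $o$ if and only if its
components of degree $<\om_N$ are polynomials in $x,\bar x$.} The ``if'' part is
\eqref{Eq.reg}. Conversely, the real derivatives of $\phi$ along $x_N$ are bounded,
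so they have no components of negative degree. Hence a component $\phi^{(d)}$ with
$d<\om_N$ satisfies $\phi^{(d)}(x',x_N)=\phi^{(d)}(x',1)$, where
$x'=(x_1,\dots,x_{N-1})$. The right side is weighted-homogeneous in $x'$ and is
real-analytic at $x'=0$. So it is a polynomial.

In particular, each component of a Lipschitz element of $\cA$ is Lipschitz near
$o$.

{\bf Step 2.} We have $\Psi_i\in t^{\om_i}\cA$. The components of degrees $\om_i$
form the map $\Psi^0(x)=\lim_{t\to0}t^{-\om}\Psi(t^\om x)$. It is a polar
isomorphism with inverse $(\Psi^{-1})^0$, and it is bi-Lipschitz by Step 1. In part
1 it preserves $f$. In part 2 it preserves $X_o$, because the sets $t^{-\om}V(f+g)$
converge to $X_o$. Replacing $\Psi$ by $\Psi\circ(\Psi^0)^{-1}$, we get
\[
\Psi(t^\om s)=t^\om\big(s+t^j\zeta(s)+O(t^{j+1})\big),
\]
with $j=1$. Here $\zeta$ is a Lipschitz field of degree $j$, possibly zero, analytic
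off $o$.

If $j<k$, expanding $(f+g)\circ\Psi$ gives $df\cdot\zeta=0$ on $Z$. The time-one map
of $-\zeta$ is $t^\om s\mapsto t^\om\exp(-t^j\zeta)(s)$. It is a bi-Lipschitz polar
isomorphism that preserves $f$ (resp.\ $X_o$). Composing $\Psi$ with it replaces $j$
by $j+1$. So we reach $j=k$, where the expansion gives
\begin{equation}\label{Eq.lin}
g^{(k)}+df\cdot\zeta=0\quad\text{on }Z.
\end{equation}

{\bf Step 3.} Let $m$ be the number of indices with $\om_i+k<\om_N$. Then
$e\le m<N$ and $\om_m<\om_{m+1}$. By Step 1, $\zeta_1,\dots,\zeta_m$ are polynomials
in $x,\bar x$. Replace each $\zeta_i(x)$ by the average of
$u^{-\om_i-k}\zeta_i(u^\om x)$ over $|u|=1$. This preserves \eqref{Eq.lin} and makes
$\zeta_1,\dots,\zeta_m$ holomorphic polynomials.

Near each point of $Z\setminus o$ the vector
$q:=g^{(k)}+\sum_{i\le m}\zeta_i\di_if$ is thus a real-analytic combination, on $Z$,
of the columns $\di_if$ with $i>m$. Expand in local coordinates of $Z$ and discard
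all the terms that contain conjugates. We get a holomorphic combination. So the
class of $q$ in
\[
\mathcal M:=\cO_{Z,o}^{\,c}\big/\langle\di_{m+1}f,\dots,\di_Nf\rangle
\]
is supported at $o$.

{\bf Step 4.} This class vanishes, because $\mathcal M$ is zero or has positive
depth. In part 1, a non-zero $\mathcal M$ is a complete intersection ring of
dimension $m\ge1$, as the critical point of $f$ is isolated.

In part 2 let $\pi=(x_1,\dots,x_m):X_o\to\C^m$. As $\Sigma=\{o\}$, the set
$\Supp\mathcal M$ meets $\pi^{-1}(o)$ at most at $o$. So $\pi$ is finite on
$\Supp\mathcal M$. The ring $\cO_{X_o,o}$ is reduced and Cohen--Macaulay.
\begin{itemize}
\item Let $m\le n$. Off the origin, $\Supp\mathcal M$ is the critical locus of $\pi$.
By Sard's theorem and finiteness it has dimension $\le m-1$. Thus the maximal minors
of the $c\times(N-m)$ presentation matrix have the generic codimension $n-m+1$. The
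Buchsbaum--Rim complex is then a free resolution of $\mathcal M$ of that length,
\cite[Theorem A2.10]{Eisenbud}. By the Auslander--Buchsbaum formula the depth is at
least $m-1\ge1$.
\item Let $m>n$. Then $N-m<c$, so $\Supp\mathcal M=X_o$. Hence $\pi$ is finite, and
is generically an immersion on each component. So the presentation matrix is
injective, and the depth is at least $n-1\ge1$.
\end{itemize}

{\bf Step 5.} Taking weighted-homogeneous parts in the resulting relation, we get
\begin{equation}\label{Eq.hol}
g^{(k)}+df\cdot\zeta'=B\cdot f.
\end{equation}
Here $\zeta'$ is a holomorphic field of degree $k$, the entry $B_{ij}$ is a
polynomial of degree $k+p_i-p_j$, and $B=0$ in part 1. As $B(o)$ is nilpotent,
$\one-B$ is invertible. Finally, $(\one-B)\cdot(f+g)\circ(\Id+\zeta')-f$ has order
$>k$.
\end{proof}

Let $T^1=\cO_{X_o,o}^{\,c}/\langle\di_1f,\dots,\di_Nf\rangle$ be the Tjurina module,
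graded by the order of perturbations. Relation \eqref{Eq.hol} says that $g^{(k)}$
vanishes in $T^1_k$. So the proof gives the exact threshold of each germ.

\begin{Corollary}
Let $\Sigma=\{o\}$, $n\ge2$ and $d\ge1$. The germ $V(f+g)$ is the image of $X_o$
under a bi-Lipschitz polar isomorphism, for every $g$ of order $\ge d$, if and only
if $T^1_k=0$ for all $d\le k<\om_N-\om_2$.
\end{Corollary}

\end{document}
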